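\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Th}{Theorem}[section]
\renewcommand{\theTh}{\thesection.\Alph{Th}}
\newtheorem{lem}[Th]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tc}{\mathcal T\C}
\newcommand{\tr}{\mathcal T\R}
\newcommand{\lc}{\mathcal L\C}
\newcommand{\An}{\mathcal A}
\newcommand{\hp}{\boxplus}
\newcommand{\hm}{\boxminus}

\begin{document}
\title[Locally compact hyperfields and dequantization]{Locally compact hyperfields and all dequantizations of the complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viro obtained the complex tropical hyperfield $\tc$ as a limit of copies of the field $\C$. We find all hyperfields which are such limits. They form two explicit one-parameter families. We also prove that Viro's addition is unique: apart from the fields, $\tc$ is the only topological hyperfield on $\C$, with the usual multiplication, whose graph of addition is a manifold. This rests on an extension of Pontryagin's theorem: a connected locally compact hyperfield with finite sums is a quotient of $\R$ or $\C$ by a finite group. Topological hyperfields on $\R_+$ and $\R$ are classified completely.
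\end{abstract}
\maketitle

\section{Introduction}

\subsection{How special is the tropical addition?}
In \cite{V}, Viro introduced a multivalued addition of complex numbers. The sum of $a$ and $b$ is $a$ if $|a|>|b|$. It is the shorter closed arc of the circle $|z|=|a|$ between $a$ and $b$ if $|a|=|b|$ and $b\ne-a$. It is the disk $|z|\le|a|$ if $b=-a$. He proved that with the usual multiplication this gives a hyperfield $\tc$, and that $\tc$ is a \emph{dequantization} of $\C$: the graph of its addition is a limit of graphs of field additions. He also introduced the real tropical hyperfield $\tr\subset\tc$, and the triangle and ultratriangle hyperfields on $\R_+=[0,\infty)$.

Which other hyperfields are limits of $\C$? What distinguishes $\tc$ among them, and among all hyperfields? These are the questions answered below.

We denote a multivalued addition by $\hp$ and put $a\hm b=a\hp(-b)$. A \emph{topological hyperfield} is a hyperfield with a Hausdorff topology such that multiplication and inversion are continuous, all sums are closed, and addition is upper semi-continuous. The last condition, taken from \cite[Section 8]{V}, means that $\{(a,b)\mid a\hp b\subset O\}$ is open for each open $O$. Isomorphisms are required to be homeomorphisms. A hyperfield \emph{on} $\R_+$, $\R$ or $\C$ has the usual topology and multiplication.

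\subsection{Results}
Let the Planck constant be complex: $\hbar=h+i\kappa$ with $h>0$. Transfer the addition of $\C$ by the multiplicative homeomorphism
$$R_\hbar(w)=|w|^{\hbar}\,w/|w|,\qquad R_\hbar(0)=0,$$
and call the resulting field $\C_\hbar$. Viro's fields are those with real $\hbar$. Every topological field on $\C$ is some $\C_\hbar$. Indeed, it is isomorphic to $\C$ by Pontryagin's theorem, and up to conjugation the $R_\hbar$ are the only multiplicative homeomorphisms of $\C$.

Closed sets $\Gamma_n$ \emph{converge} to $\Gamma$ if each point of $\Gamma$ is a limit of points $x_n\in\Gamma_n$, and all cluster points of sequences $x_n\in\Gamma_n$ lie in $\Gamma$. Hyperfields on $\C$ converge if the graphs of their additions do.

Here are the two families of limits. In the \emph{spiral hyperfield} $\tc_\kappa$ with $\kappa>0$, the sums are as in $\tc$, except that the arcs are longer:
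\begin{equation}\label{spiral}
a\hp ae^{i\psi}=\left\{ae^{i\varphi}\;\middle|\;\kappa\ln\bigl(1-e^{(\psi-\pi)/\kappa}\bigr)\le\varphi\le\kappa\ln\bigl(1+e^{\psi/\kappa}\bigr)\right\},\qquad 0\le\psi<\pi.
\end{equation}
Let $\tc_{-\kappa}$ be its image under complex conjugation, and let $\tc_0=\tc$. In the \emph{annular hyperfield} $\An_r$ with $0<r\le1$, the sum for $|b|\le|a|$ is
\begin{equation}\label{annular}
a\hp b=\begin{cases}
\{a\},&\text{if }|b|<r|a|,\\
\{c\mid |c|=|a|\},&\text{if }r|a|\le|b|<|a|,\\
\{c\mid r|a|\le|c|\le|a|\},&\text{if }|b|=|a|,\ b\ne-a,\\
\{c\mid |c|\le|a|\},&\text{if }b=-a.
\end{cases}
\end{equation}

\begin{Th}[All dequantizations]\label{A}
The $\tc_\kappa$ and $\An_r$ are topological hyperfields. Let $\hbar_n=h_n+i\kappa_n$ with $h_n>0$.
\begin{enumerate}
\item If $\hbar_n\to i\kappa$, then $\C_{\hbar_n}\to\tc_\kappa$.
\item If $h_n\to0$, $|\kappa_n|\to\infty$ and $|\kappa_n|^{-h_n}\to r>0$, then $\C_{\hbar_n}\to\An_r$.
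\item Any hyperfield which is a limit of topological fields on $\C$ is one of $\C_\hbar$, $\tc_\kappa$, $\An_r$.
\item These additions are pairwise distinct, except that $\tc_\kappa=\An_1$ for $|\kappa|\ge\pi/\ln2$.
\end{enumerate}
Moreover, $\C_{\hbar_n}\to\tc$ if and only if $\hbar_n\to0$.
\end{Th}

Viro's theorems on associativity and dequantization form the case $\kappa_n=0$ of (1). The next theorem singles out his hyperfields with no reference to limits. Manifolds have no boundary, $\mu_n$ is the group of $n$th roots of unity, and $K/G$ is Krasner's quotient \cite{Kr} of a field by a multiplicative subgroup.

\begin{Th}[Uniqueness]\label{B}
The graph of addition of a connected locally compact hyperfield is a topological manifold if and only if the hyperfield is isomorphic to one of
$$\R,\qquad\C,\qquad\tr,\qquad\tc,\qquad\R/\mu_2.$$
\end{Th}

The addition of $\tc$ is invariant under all multiplicative homeomorphisms. So on $\C$ there is literally one multivalued addition with this property.

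A connected locally compact hyperfield carries an absolute value (Section \ref{s2}). We call the hyperfield \emph{archimedean} if this absolute value violates the ultrametric inequality. The main step towards Theorem \ref{B} is the following.

\begin{Th}[Pontryagin's theorem for hyperfields]\label{Cth}
Let $H$ be a connected locally compact hyperfield.
\begin{enumerate}
\item If $H$ is archimedean and $a\hp b$ is a single point for one pair $a,b\ne0$, then $H\cong\R$ or $H\cong\C$.
\item The following are equivalent: $0$ is an isolated point of $1\hm1$; all sums are finite; $H$ is isomorphic to $\R$, $\R/\mu_2$ or some $\C/\mu_n$, $n\ge1$.
\end{enumerate}
\end{Th}

On the half-line and the line no hypothesis is needed. Formula \eqref{annular} makes sense on $\R$, either with the usual negation or with the \emph{trivial} one, $-a=a$.

\begin{Th}\label{D}
Up to isomorphism, there are exactly three topological hyperfields on $\R_+$: the triangle hyperfield, the ultratriangle hyperfield and $\R/\mu_2$. There are exactly six on $\R$: the field $\R$, the hyperfield $\tr$, and four annular ones, with $r\in\{\frac12,1\}$ and either negation.
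\end{Th}

By analogy with Ostrowski's theorem, one might expect every archimedean hyperfield to be a quotient of $\R$ or $\C$. This is false, and we do not claim a list of all topological hyperfields on $\C$.

\begin{Th}\label{E}
For each $d\ge2$ there is an archimedean connected locally compact hyperfield with multiplicative group $\R\times(S^1)^{d-1}$, whose addition is both upper and lower semi-continuous, and in which $1\hm1$ is a neighborhood of $0$. For $d=2$ it is a hyperfield on $\C$ with the usual negation.
\end{Th}

\subsection{Remarks on earlier work}
Viro's dequantization with a real parameter was taken up by Connes and Consani \cite{CC}, Anderson and Davis \cite{AD}, and Baker, Huh, Kummer and Lorscheid \cite{BHKL}. In \cite[Section 2]{CC} the associativity of $\tr$ is explained by approximation, and Lemma \ref{limit} develops that idea. The hyperfields $\tc_\kappa$ are tropical extensions in the sense of \cite{MS}.

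The closest classification that we know of is due to Bowler and Su \cite{BS}. It needs no topology, but it assumes that $a\hp b$ is a point whenever $b\ne-a$, which excludes $\tc$. The additions of $\C/\mu_n$ are basic examples of $n$-valued groups \cite{Bu}. Kerr and Zharkov \cite{KZ} proved Viro's conjecture that generic phase tropical hypersurfaces are homeomorphic to complex ones. In view of this, the point of Theorem \ref{B} is its ``only if'' part.

Lemma \ref{abs} is essentially Hofmann's description of locally compact groups with zero \cite{Ho}. Lemma \ref{artin} is Artin's argument for fields \cite{Ar}. Lemma \ref{split} imitates the use of two opposite Busemann functions in the Cheeger--Gromoll splitting theorem. Section \ref{surfarch} has a model in the study of fibers of planar Lipschitz quotient maps \cite{BJLPS}.

We use, besides invariance of domain, four classical theorems.
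\begin{itemize}
\item A connected locally compact field is $\R$ or $\C$ \cite{P}.
\item A locally connected, locally compact abelian group of finite dimension is a Lie group \cite{P}.
\item The group $\Z/p\times\Z/p$, $p$ prime, cannot act freely on a manifold with the homology of a sphere (Smith, see \cite[Chapter III]{Br}).
\item A Euclidean neighborhood retract which is a homology manifold of dimension at most $2$ is a manifold \cite{W}.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{s2} supplies a hyperfield with an absolute value and a metric. Theorems \ref{A}, \ref{Cth}, \ref{D} and \ref{B} are proved in Sections \ref{s3}, \ref{s4}, \ref{s5} and \ref{s6}, respectively. Direct verifications of associativity, including the proof of Theorem \ref{E}, are collected in two appendices.

\section{Locally compact hyperfields}\label{s2}

\subsection{Null triples}
The addition of a hyperfield $H$ is encoded by its \emph{null set}
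$$N=\{(a,b,c)\in H^3\mid -c\in a\hp b\},$$
which is homeomorphic to the graph. Given an abelian group with an adjoined zero and an element $-1$ of square $1$, the hyperfield axioms translate as follows.
\begin{itemize}
\item[(N1)] $N$ is invariant under permutations and under multiplication by elements of $H$, and every pair extends to a triple in $N$.
\item[(N2)] $(a,b,0)\in N$ if and only if $b=-a$.
\item[(N3)] If $(a,b,e),(-e,c,d)\in N$, then $(b,c,f),(-f,a,d)\in N$ for some $f$.
\end{itemize}
The last one is associativity. The set $L$ of all permutations of triples $(a,-a,c)$ with $|c|\le|a|$ will be called the \emph{legs}.

In a locally compact hyperfield $N$ is closed, since the addition is upper semi-continuous with closed values. Conversely, an addition with closed graph, under which sums of compact sets are relatively compact, is upper semi-continuous.

From now on $H$ is a connected locally compact hyperfield, $A=H\setminus0$ and $D=1\hm1$.

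\subsection{The absolute value}
\begin{lem}\label{abs}
There is a continuous multiplicative surjection $|\cdot|:H\to\R_+$ such that the sets $B_r=\{x\mid|x|\le r\}$, $r>0$, are compact and form a base of neighborhoods of $0$.
\end{lem}
\begin{proof}
The point $0$ is not isolated. Let $V$ be a compact neighborhood of it. Then $O=\{x\mid xV\subset V\}$ is a compact neighborhood of $0$, closed under multiplication. Choose $t\in O\setminus0$ with $1\notin tO$. If the sequence $t^n$ had a non-zero cluster point, then $1$ would lie in the closure of $\{t^k\mid k\ge1\}\subset tO$. Hence $t^n\to0$. So the sets $t^nO$, $n\in\Z$, cover $H$ and form a base at $0$.

For $x\ne0$ let $\nu(x)=\max\{n\mid x\in t^nO\}$. The set $O\setminus tO$ is relatively compact in $A$, so its square misses some $t^mO$. Therefore
$$0\le\nu(xy)-\nu(x)-\nu(y)\le m.$$
It follows that $v(x)=\lim\nu(x^n)/n$ is a homomorphism with $\nu\le v\le\nu+m$. It is bounded near $1$, hence continuous. Put $|x|=e^{-v(x)}$ and $|0|=0$. Surjectivity follows from connectedness.
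\end{proof}

Let $U$ be the compact group $\{|x|=1\}$. By semi-continuity at $(0,0)$ and scaling, $B_1\hp B_1$ is bounded, hence compact. Let $M\ge1$ be the maximum of $|\cdot|$ on it. The hyperfield is archimedean if $M>1$. In this case we replace $|\cdot|$ by a power of it so that $M=2$.

\begin{lem}\label{artin}
If $c\in a\hp b$, then $|c|\le|a|+|b|$.
\end{lem}
\begin{proof}
Padding with zeros up to a power of two shows that a sum of $k$ elements of $B_r$ lies in $B_{2kr}$. The element $c^n$ belongs to a sum of $n+1$ blocks, the $k$th of which is a sum of $\binom nk$ copies of $a^kb^{n-k}$. Hence $|c|^n\le4(n+1)(|a|+|b|)^n$. Take $n$th roots and let $n\to\infty$.
\end{proof}

\subsection{The distance}
Put
$$\rho(a,b)=\min\{|x|\mid x\in a\hm b\}=\min\{|x|\mid a\in b\hp x\}.$$
By associativity and Lemma \ref{artin}, this is a metric, with $\rho(a,0)=|a|$ and $\rho(ca,cb)=|c|\rho(a,b)$. Its closed balls $a\hp B_r$ are compact in $H$. By semi-continuity each neighborhood of $a$ contains one of them. The topology of $\rho$ may be finer than that of $H$, and topological terms refer to the latter.

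Write $P_r=1\hp B_r$. The triangle inequality gives
\begin{equation}\label{prod}
1+\rho(yy',1)\le(1+\rho(y,1))(1+\rho(y',1)).
\end{equation}
If $a\in b\hp x$, then $c\hp a\subset(c\hp b)\hp x$. So the Hausdorff distance defined by $\rho$ satisfies
\begin{equation}\label{lip}
\operatorname{dist}(c\hp a,\;c\hp b)\le\rho(a,b).
\end{equation}

If $H$ is non-archimedean, then $\rho$ is an ultrametric, and $P_r$ is a closed subgroup of $U$ for $r<1$.

\begin{lem}\label{geod}
If $H$ is archimedean, then $\rho$ is geodesic. In particular, for each $t\in[0,1]$ there is $q$ with $\rho(q,1)=t$ and $|q|=1-t$.
\end{lem}
\begin{proof}
Since $M=2$, we have $1\in\alpha\hp\beta$ with $|\alpha|=|\beta|=\frac12$. Then $b\hp x\subset(b\hp\alpha x)\hp\beta x$, so midpoints exist. The metric is complete because its closed balls are compact in $H$. Hence it is geodesic. Take $q$ on a geodesic from $1$ to $0$.
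\end{proof}

\section{Dequantizations of $\C$}\label{s3}

Let $R_n=R_{\hbar_n}$, and let $N_n$ be the null set of $\C_{\hbar_n}$. Up to a permutation and a common factor, a non-zero element of $N_n$ is
\begin{equation}\label{triple}
\bigl(1,\,-R_n(1+w),\,R_n(w)\bigr)
\end{equation}
with $|w|\le|1+w|\le1$. Note that then $|1+w|\ge\frac12$. Conversely, \eqref{triple} lies in $N_n$ for every $w$. The set of limits of sequences $x_n\in N_n$ is closed, and invariant under permutations and common factors.

\subsection{Associativity survives in the limit}
\begin{lem}\label{limit}
Suppose that $h_n$ is bounded, $N_n\to N$, and $N$ satisfies {\rm(N2)}. Then $N$ is the null set of a topological hyperfield.
\end{lem}
\begin{proof}
On $N_n$ we have $|c|\le2^{h_n}\max(|a|,|b|)$. This gives (N1) and semi-continuity.

Consider (N3). If $e=0$, then $(a,d)=(-b,-c)$, and any $f$ with $(b,c,f)\in N$ will do. If $e\ne0$, approximate the given triples by $(a_n,b_n,e_n)$ and $(-e_n',c_n,d_n)$ in $N_n$. Multiplying the second one by $e_n/e_n'\to1$, we may assume that $e_n'=e_n$. Now (N3) for $N_n$ provides a bounded sequence $f_n$. Let $f$ be a cluster point of it.
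\end{proof}

\subsection{Spiral limits}
Let $\hbar_n\to i\kappa$. Then $R_n$ converges to $\theta(w)=|w|^{i\kappa}w/|w|$ locally uniformly on $\C\setminus0$. Consider triples \eqref{triple} with $w=w_n$ and $|w_n|\le|1+w_n|\le1$. If $w_n\to0$, their cluster points lie in $L$. If $w_n\to w\ne0$, they tend to $(1,-\theta(1+w),\theta(w))$.

Conversely, $(1,-1,c)$ with $|c|<1$ is the limit for $w_n=R_n^{-1}(c)$, and constant sequences give all triples of the second kind. Thus $N_n$ converges to the union of $L$ and all multiples of the triples $(1,-\theta(1+w),\theta(w))$ with $w\ne0,-1$.

It remains to find the values of $\theta(1+w)$ on the curve $\theta(w)=e^{i\psi}$, where $0\le\psi<\pi$. For $\kappa=0$ this curve is a ray. The values, together with $1$ and $e^{i\psi}$, which come from $L$, form Viro's arc.

Let $\kappa>0$. The curve is $w(t)=e^{i\psi+(1-i\kappa)t}$, and $\theta(1+w(t))=e^{ig(t)}$, where
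$$g(t)=\operatorname{Im}\bigl((1+i\kappa)\log(1+w(t))\bigr),\qquad g'(t)=(1+\kappa^2)\frac{\operatorname{Im}w(t)}{|1+w(t)|^2}.$$
The continuous branch of the logarithm is the principal one, $\operatorname{Log}(1+w)$, for $t\le0$. For $t\ge0$ it is $i\psi+(1-i\kappa)t+\operatorname{Log}(1+1/w)$. So $g(-\infty)=0$ and $g(+\infty)=\psi$.

The critical points are at $w=z_k=(-1)^ke^{(\psi-k\pi)/\kappa}$, $k\in\Z$. The critical values are $\kappa\ln(1+z_k)$ for $k\ge1$ and $\psi+\kappa\ln(1+1/z_k)$ for $k\le0$. The largest occurs at $k=0$ and exceeds $\psi$. The smallest occurs at $k=1$ and is negative. Hence the range of $g$ is the segment in \eqref{spiral}. The case $\kappa<0$ follows by conjugation. This proves Theorem \ref{A}(1).

\subsection{Annular limits}\label{annlim}
Assume the hypotheses of Theorem \ref{A}(2). Let $(1,b,c)$ be a limit, along a subsequence, of triples \eqref{triple} with $|w_n|\le|1+w_n|\le1$. Then $|b|=1\ge|c|$. If $|c|<r$, then $|\kappa_nw_n|^{h_n}\to|c|/r<1$. So $\kappa_nw_n\to0$, and $b=-1$. Thus all cluster points lie in the null set of \eqref{annular}. The same computation with $w_n=R_n^{-1}(c)$ shows that each $(1,-1,c)$ with $|c|<r$ is a limit.

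Now fix $\lambda\in(0,1)$, and let $w$ run over the circle of radius $s_n=|\kappa_n|^{-\lambda}$. The map $R_n$ rotates this circle and scales it to a radius tending to $r^\lambda$. On any arc of angular size $\varepsilon$, the function $\ln|1+w|=\operatorname{Re}w+O(s_n^2)$ oscillates by at least $c_\varepsilon s_n$ for large $n$, where $c_\varepsilon>0$. Since $|\kappa_n|s_n\to\infty$, the phase of $R_n(1+w)$ takes all values on this arc. Hence every $(1,b,c)$ with $|b|=1$ and $|c|=r^\lambda$ is a limit. Taking the closure over $\lambda$, we get Theorem \ref{A}(2).

By Lemma \ref{limit}, all $\tc_\kappa$ and $\An_r$ are topological hyperfields.

\subsection{End of the proof of Theorem \ref{A}}
Suppose that $\C_{\hbar_n}$ converges to a hyperfield. Two kinds of subsequences are ruled out by (N2).
\begin{itemize}
\item If $h_n\to\infty$, then $w_n=1/h_n$ gives a null triple $(1,b,0)$ with $|b|=e$.
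\item If $h_n$ is bounded, $|\kappa_n|\to\infty$ and $|\kappa_n|^{-h_n}\to0$, then the argument of Section \ref{annlim} gives null triples $(1,b,0)$ for all $|b|=1$.
\end{itemize}
So each subsequence has a further subsequence which is as in (1), or as in (2), or converges inside the half-plane $h>0$. This proves (3).

The fields $\C_\hbar$ are distinct, since in them the sum of $k$ units is $k^\hbar$. The $\An_r$ are clearly distinct. Let $\kappa>0$ and $q=e^{-\pi/\kappa}$. The length of the segment in \eqref{spiral} increases with $\psi$. At $\psi=0$ it equals $\kappa\ln\frac2{1-q}$, which is at least $2\pi$ exactly when $q\ge\frac12$. So $\tc_\kappa=\An_1$ for $|\kappa|\ge\pi/\ln2$.

For $|\kappa|<\pi/\ln2$, the set $1\hp1$ is a proper arc, and its unique point farthest from $1$ is $e^{i\kappa\ln2}$. This determines $\kappa$ and proves (4). The last assertion of the theorem follows from (4) and the description of subsequences above. \qed

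\section{Hyperfields with small sums}\label{s4}

If $c,c'\in a\hp b$, then $c\hm c'\subset aD\hp bD$. So $H$ is a field if $D=\{0\}$, and then it is $\R$ or $\C$. In Sections \ref{s41}--\ref{s43}, \emph{$H$ is archimedean and is not a field}.

\subsection{The width of a sum}\label{s41}
Put
$$I(x)=\{|y|-1\mid y\in1\hp x\}\subset[-|x|,|x|],\qquad W(x)=\max I(x)-\min I(x).$$
Let $y\in1\hp x$. Then $y(1\hp x')=y\hp yx'$ and $\rho(yx',x')\le|xx'|$. By \eqref{lip}, the sets $y(1\hp x')$ and $y\hp x'$ are within distance $|xx'|$. Therefore
\begin{equation}\label{one}
\{|z|-1\mid z\in y\hp x'\}\ \text{ is within Hausdorff distance $2|xx'|$ of }\ |y|-1+I(x').
\end{equation}
Taking the union over $y$, we see that
\begin{equation}\label{add}
\textstyle\bigcup_{z\in x\hp x'}I(z)\ \text{ is within Hausdorff distance $2|xx'|$ of }\ I(x)+I(x').
\end{equation}
Taking $x'=-x$ and $z=1$ in \eqref{one}, we get
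\begin{equation}\label{neg}
\min I(x)+\min I(-x)\le-W(x)+2|x|^2.
\end{equation}

\begin{lem}\label{width}
$W(x)/|x|$ does not tend to $0$ as $x\to0$.
\end{lem}
\begin{proof}
Fix $d\in D\setminus0$. By Lemma \ref{geod}, there are arbitrarily small $z\ne0$ with $-|z|\in I(z)$. Put $x=z/d$. Both $0$ and $z$ lie in $x\hm x$, so \eqref{add} gives $W(x)+W(-x)\ge|d||x|-4|x|^2$.
\end{proof}

\begin{lem}\label{split}
If $a,b\ne0$, then $\rho(a,-b)<|a|+|b|$.
\end{lem}
\begin{proof}
Suppose that equality holds. Then $\rho(a,-b)\le\rho(a,-x)+\rho(-x,-b)$ reads
$$0\le|a|\min I(x/a)+|b|\min I(-x/b).$$
Add the same inequality for $-x$ and apply \eqref{neg}. This gives $|a|W(x/a)+|b|W(x/b)=O(|x|^2)$, contrary to Lemma \ref{width}.
\end{proof}

\subsection{Proof of Theorem \ref{Cth}(1)}
Suppose that $a\hp b=\{c\}$ with $a,b\ne0$, although $H$ is not a field. Then $c\ne0$, because $D\ne\{0\}$. So we may assume that $c=1$. By Lemma \ref{split}, $|a|+|b|>1$. By \eqref{add}, the function $w(x)=W(x)/|x|\in[0,2]$ satisfies
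$$w(x)=|a|\,w(ax)+|b|\,w(bx)+O(|x|).$$
By Lemma \ref{width} and a diagonal argument, there are $x_n\to0$ such that $w_{ij}=\lim w(a^ib^jx_n)$ exists for all $i,j\in\Z$, and $w_{00}>0$. Then $w_{ij}=|a|w_{i+1,j}+|b|w_{i,j+1}$.

For $0<\tau<1$ the sum $S=\sum\tau^{|i|+|j|}w_{ij}$ is finite and positive. The recurrence gives $S\ge\tau(|a|+|b|)S$, which is impossible for $\tau$ close to $1$. \qed

\subsection{The distance on a Lie group}\label{s43}
By Lemma \ref{split}, a geodesic from $1$ to $a\ne0$ avoids $0$. Cut it into $n$ equal parts and take the ratios of consecutive points. We obtain a constant $K=K(a)$ such that
\begin{equation}\label{gen}
a\in(P_{K/n})^n\quad\text{for all }n.
\end{equation}

\begin{lem}\label{lie}
If $A$ is a Lie group with Lie algebra $V$, then $A$ is connected, and $\rho(\exp v,1)\asymp\|v\|$ for small $v\in V$. In particular, $\rho$ induces the topology of $H$.
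\end{lem}
\begin{proof}
Scale the norm so that $\exp$ is injective on the closed ball of radius $2$. Choose $r_0$ such that $P_{r_0}$ lies in the image of the closed unit ball. Let $\exp v\in P_r$, with $\|v\|\le1$ and $r$ small. By \eqref{prod}, $\exp kv\in P_{r_0}$ for $1\le k\le\ln(1+r_0)/r$. By induction, $\|kv\|\le1$ for these $k$. Thus $\|v\|\le Cr$.

For the opposite bound, consider
$$V_0=\{v\mid\rho(\exp tv,1)=O(t)\text{ as }t\to+0\}.$$
It is a linear subspace, by \eqref{prod} and the identity $\rho(y^{-1},1)=\rho(y,1)/|y|$. Given $a\in A$, use \eqref{gen} to write $a=\exp v_n$, where $v_n$ is a sum of $n$ logarithms of elements of $P_{K/n}$. Then $\|v_n\|\le CK$, and a subsequence converges to some $v$ with $\exp v=a$.

By Carath\'eodory's theorem, $v_n/n=\sum\lambda_j\log y_j$ is a convex combination of $\dim V+1$ of these logarithms. For $t>0$ the element
$$\textstyle\prod_j y_j^{\lfloor tn\lambda_j\rfloor}=\exp\bigl(tv_n+O(1/n)\bigr)$$
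lies in $P_{e^{Kt}-1}$ by \eqref{prod}. So does its limit $\exp tv$, and hence $v\in V_0$.

Thus $\exp V_0=A$. Therefore $A$ is connected and $V_0=V$. Expanding $v$ in a basis and using \eqref{prod}, we get $\rho(\exp v,1)=O(\|v\|)$.
\end{proof}

\subsection{An isolated zero}
We turn to Theorem \ref{Cth}(2). The only implication needing a proof is from the first condition to the third. So let $H$ be any connected locally compact hyperfield which is not a field, and suppose that $D\cap B_\eta=\{0\}$, where $0<\eta\le1$. Then
\begin{equation}\label{uniq}
\text{for $q\ne0$, the set $y\hm q$ has at most one element in $B_{\eta|q|/2}$.}
\end{equation}
Indeed, if $x,x'$ are such elements, then $q\in y\hm x'\subset q\hp(x\hm x')$. So some $z\in x\hm x'$ lies in $qD$. As $|z|\le\eta|q|$, we get $z=0$ and $x=x'$.

Let $\delta(y)$ be the element of $y\hm1$ in $B_{\eta/2}$. The map $\delta:P_{\eta/2}\to B_{\eta/2}$ is onto, and $|\delta(y)|=\rho(y,1)$. It is continuous, because its graph is closed.

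\begin{lem}
$H$ is archimedean, and $A$ is a Lie group.
\end{lem}
\begin{proof}
Suppose that $H$ is non-archimedean. By continuity of $\delta$, the subgroup $P_{\eta/4}$ is open in the compact group $P_{\eta/2}$. So it has finite index. The function $\rho(y,1)$ is constant on each non-trivial coset, yet it takes all values in $(\eta/4,\eta/2]$. This is a contradiction.

Next we bound the size of a set $\{y_1,\dots,y_m\}\subset P_r$ with mutual distances at least $r/2$, uniformly for small $r$. By semi-continuity, there is a neighborhood $O$ of $1$ such that $1\hm u$ misses $\{\eta/24\le|z|\le\eta\}$ for all $u\in O$.

Put $R=4r/\eta$ and choose $q$ with $\rho(q,1)=R$. Choose $x_i\in y_i\hm q$ with $|x_i|=\rho(y_i,q)\in[R/2,3R]$. For $i\ne j$ we have $y_i\in y_j\hp z$ for some $z\in x_i\hm x_j$. Since $|z|\le6R$ is small, \eqref{uniq} gives $|z|=\rho(y_i,y_j)\in[r/2,2r]$. So $1\hm x_j/x_i$ contains the element $z/x_i$, whose absolute value is in $[\eta/24,\eta]$. Hence $x_j/x_i\notin O$. As all the $x_i/x_1$ lie in the compact set $\{1/6\le|x|\le6\}$, the number $m$ is bounded by a constant $m_0$.

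Thus $P_r$ is covered by $m_0$ balls of radius $r/2$ centered in $P_r$. A ball of radius $s$ about $y$ is $yP_{s/|y|}$, so this can be iterated. For a fixed small $r$, the set $P_r$ is covered by $m_0^k$ balls of radius $2^{-k}r$, for every $k$. In particular it has finite Hausdorff dimension.

By \eqref{prod} and \eqref{gen}, it follows that $A$ is covered by countably many translates of $P_s$, for any $s>0$. By Baire's theorem $P_s$ has an interior point. So for $s\le\frac12$ the set $P_{4s}\supset P_sP_s^{-1}$ is a neighborhood of $1$. Therefore $\rho$ induces the topology of $A$. Hence $A$ has finite dimension, and it is locally connected by Lemma \ref{geod}. So it is a Lie group.
\end{proof}

\subsection{The tangent map}
We now recover a field from the Lie algebra $V$ of $A$.

\begin{lem}\label{tangent}
There is a continuous surjection $\ell:V\to H$ with $|\ell(v)|\asymp\|v\|$ and
\begin{equation}\label{ell}
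a\hp b=\ell\bigl(\ell^{-1}(a)+\ell^{-1}(b)\bigr)\quad\text{for all }a,b\in H.
\end{equation}
\end{lem}
\begin{proof}
For $y,y'$ near $1$ we have $yy'\in y\hp y\delta(y')\subset1\hp\delta(y)\hp y\delta(y')$. By \eqref{uniq},
\begin{equation}\label{cocycle}
\delta(yy')\in\delta(y)\hp y\delta(y').
\end{equation}
In particular, $\delta$ is $1$-Lipschitz for $\rho$ near $1$.

Take $t_n\to0$ in $A$ and put $\ell_n(v)=t_n^{-1}\delta(\exp(|t_n|v))$. By Lemma \ref{lie} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a map $\ell$ with $|\ell(v)|\asymp\|v\|$. Passing to the limit in \eqref{cocycle}, we get $\ell(v+v')\in\ell(v)\hp\ell(v')$.

Conversely, let $\ell(v)\in a\hp b$. Write $\ell_n(v)=\lambda_n\ell(v)$ with $\lambda_n\to1$. By associativity, $\exp(|t_n|v)\in y_n\hp t_n\lambda_nb$ for some $y_n\in1\hp t_n\lambda_na$. Here $y_n=\exp(|t_n|v_n)$ with $v_n$ bounded. By \eqref{uniq}, $\ell_n(v_n)=\lambda_na$ and $\ell_n(v-v_n)=\lambda_nb/y_n$. So a cluster point $v'$ of $v_n$ satisfies $\ell(v')=a$ and $\ell(v-v')=b$.

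The case $v=0$, $b=-a$ shows that $\ell$ is onto, and \eqref{ell} follows.
\end{proof}

\subsection{Proof of Theorem \ref{Cth}(2)}
By \eqref{ell}, $\ell(-v)=-\ell(v)$. If $\ell(v)=\ell(v')$, then $\ell(v-v')\in\ell(v)D$. So either $v=v'$ or $\|v-v'\|\ge c\|v\|$, with a constant $c>0$. Hence the fibers of $\ell$ are finite, and by \eqref{ell} so are all sums. By invariance of domain, $\ell:V\setminus0\to A$ is a local homeomorphism.

The ratio $\ell(2v)/\ell(v)$ is an even continuous function on $V\setminus0$ with values in the finite set $1\hp1$. Therefore it is constant.

Fix $y\in A$. On a small ball in $V\setminus0$ choose a continuous map $f$ with $\ell(f(v))=y\ell(v)$. For small $e$, both $\ell(f(v+e)-f(v))$ and $y\ell(e)$ are small elements of $y\ell(v+e)\hm y\ell(v)$. By \eqref{uniq} they coincide. So $f(v+e)-f(v)$ lies in a finite set which does not depend on $v$, and by continuity it is locally constant in $v$. Thus $f$ is locally affine. Its linear part $T$ satisfies $\ell(Te)=y\ell(e)$ for small $e$. By the preceding paragraph this holds for all $e$.

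Let $G\subset GL(V)$ be the closed subgroup of all $T$ such that $\ell\circ T=\pi(T)\ell$ for some $\pi(T)\in A$. We have shown that the continuous homomorphism $\pi:G\to A$ is onto. Its kernel preserves the fibers of $\ell$, so it is finite. Hence $\dim G=\dim V$, and the identity component $G^0$ is abelian. Stabilizers of non-zero vectors lie in $\ker\pi$, so the orbits of $G^0$ in $V\setminus0$ are open.

If $\dim V=1$, then $G=\R^\times$, since $-1\in G$. If $\dim V\ge2$, then $G^0$ is transitive on $V\setminus0$. By Schur's lemma $V$ is then a complex line, and $G^0=\C^\times$. In either case, identify $V$ with the field $k=\R$ or $\C$ so that $\ell(1)=1$. Then $\ell=\pi$ on $k^\times$. So $\ell$ is multiplicative, with a finite kernel $\mu_n$. It is proper, so it induces a homeomorphism $k/\mu_n\to H$. By \eqref{ell} this is an isomorphism. \qed

\section{The half-line and the line}\label{s5}

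We prove Theorem \ref{D}. After a change of variable by a power map, the absolute value of Section \ref{s2} is the usual one.

\subsection{The half-line}
In the non-archimedean case, $a\hp b=\max(a,b)$ for $a\ne b$. Since $N$ is symmetric and closed, $a\hp a=[0,a]$. This is the ultratriangle hyperfield.

In the archimedean case, $N$ lies in the cone $\Delta$ defined by the triangle inequalities. It contains $\partial\Delta$ by Lemma \ref{geod}, so $\rho$ is the usual distance. The sets $\partial\Delta$ and $\Delta$ are the null sets of $\R/\mu_2$ and of the triangle hyperfield.

Suppose that $N$ is neither. Then $N$ has a frontier point inside $\Delta$. Choose $p\notin N$ so close to it that a point $x=(a,b,c)$ of $N$ nearest to $p$ is also inside $\Delta$. The vector $g=p-x\ne0$ satisfies
$$\langle g,x'-x\rangle\le\tfrac12\|x'-x\|^2\quad\text{for }x'\in N.$$
By \eqref{lip}, for small $\varepsilon$ of either sign there is $(a+\varepsilon,b',c)\in N$ with $|b'-b|\le|\varepsilon|$. Hence $|g_1|\le|g_2|$, and by symmetry $|g_1|=|g_2|=|g_3|$. As $N$ is a cone, $\langle g,x\rangle=0$. So $\pm a\pm b\pm c=0$ for some signs, which is impossible inside $\Delta$.

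\subsection{The line}
Here $A$ is disconnected. So by Lemma \ref{lie} an archimedean $H$ is a field.

Let $H$ be non-archimedean, $U=\{1,u\}$ and $r=\rho(1,u)\in(0,1]$. In a null triple the largest absolute value occurs at least twice, and $\rho(a,-b)\le|c|$. So $N$ lies in the null set of \eqref{annular}, and $1\hp x=\{1\}$ for $|x|<r$.

Suppose that $r<1$, and let $r<|x|<1$. Since $\rho(x,ux)<r$, inequality \eqref{lip} gives $1\hp x=1\hp ux$. Choose $z$ with $|z|=r$ and $u\in1\hp z$. If $y\in1\hp x$, then
$$uy\in y\hp yz\subset1\hp(x\hp yz)\subset1\hp\{x,ux\}=1\hp x.$$
Thus $1\hp x=U$. As $N$ is closed, $H$ is annular.

If $r=1$, then $N\supset L$. With the trivial negation, $L$ is the whole annular null set. With the usual negation, it misses only the triples $(a,a,a)$, and it is the null set of $\tr$. So $H$ is annular or $\tr$.

The annular additions are associative by Appendix 1. Power maps identify those with $r<1$ and the same negation. The five non-archimedean hyperfields are distinguished by their negations, by the sets $1\hp1$, and by whether $1\hp x=\{1\}$ for all $|x|<1$. \qed

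\section{When the graph is a manifold}\label{s6}

The compact space $\Lambda=(N\setminus0)/A$ is the \emph{line} in the projective plane over $H$. The set
$$X=\{(x,y)\mid y\in1\hp x\}$$
is identified with an open part of $\Lambda$ by $(x,y)\mapsto(1:x:-y)$.

One more hyperfield appears here. In the definition of $\tc$, replace the shorter closed arc by the longer one, which is the whole circle if $a=b$. Call the result $\lc$. It is a hyperfield by Appendix 2.

\begin{Th}\label{surface}
The line of a topological hyperfield $H$ on $\C$ is a closed surface if and only if $H$ is isomorphic to $\C$, $\C/\mu_2$, $\tc$ or $\lc$. It is a sphere in the first three cases, and a real projective plane in the last one.
\end{Th}

The proof occupies the next two subsections.

\subsection{The archimedean case}\label{surfarch}
Let $\Lambda$ be a surface, and let $H$ be archimedean and not a field. Let $p:X\to\C$ be the first projection. By Lemma \ref{lie}, a straight segment in $\C\setminus0$ is a $\rho$-Lipschitz path. It can be lifted to $X$, starting from any point over its origin. Indeed, \eqref{lip} lifts each subdivision of it with the same Lipschitz constant, and the Arzel\`a--Ascoli argument gives a limit.

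Choose three disjoint open triangles $Q_1,Q_2,Q_3\subset\C\setminus0$ with a common vertex at the element $-1$ of $H$. Each component of $p^{-1}(Q_i)$ is open and, by lifting, maps onto $Q_i$. Since the fibers are compact, there are finitely many components. From each point of $p^{-1}(-1)$, a lifted segment leads into one of them.

Suppose that $p^{-1}(-1)\cong D$ is infinite. Then for every $n$ there are $n$ of its points which lead into the same three components $C_1,C_2,C_3$. Join these points successively to a base point of $C_i$ by arcs through $C_i$, stopping each arc when it first meets the earlier ones. This gives three trees which meet only in their $n$ common leaves. So $\Lambda$ contains graphs with a $K_{3,n}$ minor for all $n$. This contradicts Euler's formula.

Hence $D$ is finite, and $H\cong\C/\mu_n$ by Theorem \ref{Cth}. Its line is the image of $\{a+b+c=0\}\subset\C P^2$ under the coordinatewise $n$th power. This map identifies only finitely many pairs of points, and none if $n\le2$.

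If $n\ge3$, take distinct $1,\zeta,\zeta'\in\mu_n$ and $(a,b,c)=(\zeta'-\zeta,\,1-\zeta',\,\zeta-1)$. Then $(a:b:c)$ and $(a:\zeta b:\zeta'c)$ are distinct points of the line with the same image. So $\Lambda$ contains two disks meeting only at their centers, and it is not a surface.

\subsection{The non-archimedean case}
Let $\Lambda$ be a surface, and let $H$ be non-archimedean. We first show that the closed subgroups $P_r\subset S^1$ are trivial for all $r<1$. They are trivial for small $r$. Suppose that $r_0=\inf\{r\mid P_r\ne1\}<1$. Decreasing chains of closed subgroups of $S^1$ stabilize, so $P_r=P_{r_0}\ne1$ for some $r\in(r_0,1)$.

Suppose that $P_{r_0}$ is finite, and let $\zeta\in P_{r_0}\setminus1$. Then $\{x\mid |x|<r,\ \zeta\in1\hp x\}$ is homeomorphic to an open part of $X$. So it is open in $\C$. But $|x|$ attains the minimum $r_0>0$ on it, which is absurd.

Suppose that $P_{r_0}=S^1$. Two points of the circle $|x|=r_0$ are at distance at most $r_0^2$, while distinct points of $S^1$ are at distance $r_0$. By \eqref{lip}, the set $1\hp x$ is the same for all $|x|=r_0$. It is closed and contains $S^1\setminus1$, so it is $S^1$. Thus $X$ contains the torus $\{|x|=r_0\}\times S^1$, which must be open in $X$. But the points $(x,1)$ with $|x|<r_0$ accumulate on it, again a contradiction.

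So $a\hp b=\{a\}$ whenever $|b|<|a|$. Therefore $\Lambda$ consists of three closed disks, coming from the legs, and a closed subset $Z$ of the torus $T=\{|a|=|b|=|c|\}$. The disks are attached along the circles $a=-b$, $b=-c$ and $c=-a$. By invariance of domain, each region into which these circles cut $T$ either lies in $Z$ or misses it. Along each edge, exactly one of the two sides must lie in $Z$.

If the negation is trivial, there are two triangular regions, and each edge borders both. They are exchanged by a transposition, while $Z$ is symmetric. So this case is impossible.

With the usual negation, there are three vertices, six edges, two triangles and a hexagon. The triangles consist of the triples with $0$ inside their convex hull. The hexagon consists of the triples lying in an open half-circle. Each edge separates the hexagon from a triangle. So $Z$ is either the two closed triangles, and $H=\tc$, or the closed hexagon, and $H=\lc$.

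In both cases two opposite sectors and two half-disks meet at each vertex, and they form a disk. So $\Lambda$ is a connected closed surface. Its Euler characteristic is $3-6+5=2$ for $\tc$ and $3-6+4=1$ for $\lc$. This proves Theorem \ref{surface}. \qed

\subsection{Proof of Theorem \ref{B}}
Let $N$ be a manifold. Since $H$ is a retract of $N$, it is locally connected and of finite dimension. So $A\cong\R_{>0}\times U$ is a Lie group, of some dimension $d$, and $N$ is an open cone. Let $m=\dim N$. Then $N\setminus0$ has the homology of $S^{m-1}$. The group $U$ acts freely on it, so by Smith's theorem $U$ is a finite cyclic group or a circle.

The projection $N\setminus0\to\Lambda$ is a locally trivial bundle with fiber $A$. Hence $\Lambda$ is a Euclidean neighborhood retract and a homology manifold of dimension $m-d$. It is compact and infinite, so $m>d$. Also $m<3d$. Otherwise $N\cap A^3$ would be open and closed in $A^3$, contrary to the triangle inequality.

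\emph{Let $U$ be finite.} Then $m=2$, and $\Lambda$ is a closed $1$-manifold. If $H$ is archimedean, then by Lemma \ref{lie} either $H\cong\R$ or $U$ is trivial. In the latter case $H\cong\R/\mu_2$ by Theorem \ref{D}.

If $H$ is non-archimedean, then $1\hp x=\{1\}$ for small $x$. So $X$ near $(0,1)$ is a cone over $U$. Hence $U$ has two elements, and Theorem \ref{D} applies. An annular line is not a manifold. It has an end point if $r<1$. If $r=1$, the point $(1:1:1)$ is isolated or triple, according to the negation. Only $\tr$ remains.

\emph{Let $U$ be a circle.} Then $N\setminus0$ has Euler characteristic $0$. So $m$ is even, $m=4$, and $\Lambda$ is a surface. Apply Theorem \ref{surface}. For $\C/\mu_2$, the cone $N$ is $\C^2/\pm1$. For $\lc$, the fundamental group of $N\setminus0$ maps onto that of $\R P^2$. In both cases $H_1(N\setminus0)\ne0$. Only $\C$ and $\tc$ remain.

\emph{Conversely}, for $\R$ and $\C$ the set $N$ is a vector space. For $\R/\mu_2$ and $\tr$ it is a cone over the boundary of a triangle and of a hexagon, respectively. For $\tc$ it is a cone over the circle bundle induced from the Hopf bundle by the map $\Lambda\to\C P^1$, $(a:b:c)\mapsto(a:b)$. This map of spheres is a homeomorphism over $\{|a|\ne|b|\}$, so it has degree $\pm1$. Hence the total space of the bundle is $S^3$, and $N\cong\R^4$. \qed

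\section*{Appendix 1. Hyperfields from metrics}

Let $H$ be the open cone $(\R_{>0}\times U)\cup\{0\}$ over a compact abelian group $U$, with a chosen element $-1\in U$ of square $1$. We consider two metrics $\rho$ on $H$, each with an operation $*$ on $\R_+$.

\emph{The annular case.} Let $s*t=\max(s,t)$. For $a\ne b$, put $\rho(a,b)=r|a|$ if $|a|=|b|$, and $\rho(a,b)=|a|*|b|$ otherwise. This is an ultrametric. Call a pair $a,b$ \emph{balanced} if $|a|=|b|$.

\emph{The archimedean case.} Let $s*t=s+t$, and let $U$ be a flat $(d-1)$-torus of diameter at most $\ln\frac32$. Let $\rho$ be the geodesic metric with length element $\max(|dx|,\,x\|du\|)$, where $(x,u)\in\R_{>0}\times U$. It induces the topology of the cone. Call a pair \emph{balanced} if neither absolute value is less than half of the other. We have
\begin{equation}\label{sat}
\bigl||a|-|b|\bigr|\le\rho(a,b)\le\max\bigl(\,\bigl||a|-|b|\bigr|,\ \tfrac12\min(|a|,|b|)\bigr).
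\end{equation}
Indeed, let $0<|a|\le|b|$, and let $t$ be the right-hand side. While $x$ moves uniformly from $|a|$ to $|b|$ in time $t$, the point $u$ can cover the distance $\int_0^tds/(|a|+s)\ge\ln\frac32$.

In both cases define
$$N=\{(a,b,c)\mid\rho(a,-b)\le|c|,\ \rho(b,-c)\le|a|,\ \rho(c,-a)\le|b|\}.$$
This set is closed. From the definition in the first case, and from \eqref{sat} in the second, we get for $|b|\le|a|$
$$a\hp b=\begin{cases}\{f\mid\rho(a,-b)\le|f|\le|a|*|b|\},&\text{if the pair is balanced,}\\ \{f\mid\rho(f,a)\le|b|\},&\text{otherwise.}\end{cases}$$
In the first case this is \eqref{annular}. Every sum $a\hp b$ contains elements of each absolute value between $\rho(a,-b)$ and $|a|*|b|$: for an unbalanced pair, take positive multiples of $a$. Axioms (N1) and (N2) are clear.

Let $(a,b,e),(-e,c,d)\in N$. For each splitting of $a,b,c,d$ into two pairs $p,q$ and $p',q'$, we have
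\begin{equation}\label{four}
\rho(p,-q)\le|p'|*|q'|.
\end{equation}
For instance, $\rho(b,-c)\le\rho(b,-e)*\rho(-e,-c)\le|a|*|d|$ and $\rho(a,-b)\le|e|\le|c|*|d|$. The other splittings are symmetric to these.

We must show that $a\hp d$ meets $-(b\hp c)$. By \eqref{four}, both sets contain elements of absolute value $\min(|a|*|d|,\,|b|*|c|)$. If one of the pairs is balanced, its sum contains all such elements, and we are done. Otherwise the two sets are balls, of radii $s$ and $t$, say. By \eqref{four} their centers are at distance at most $s*t$. Such balls meet, both for an ultrametric and for a geodesic metric. This proves (N3).

In the second case $2\in1\hp1$ and $1\hm1=B_2$. The distance of Section \ref{s2} is the given $\rho$, so \eqref{lip} makes the addition continuous in the Hausdorff metric. This proves Theorem \ref{E}. \qed

\section*{Appendix 2. Associativity of $\lc$}

We check (N3). We may assume that the largest of $|a|,|b|,|c|,|d|$ is $1$. If all four equal $1$, then $a\hp d$ and $-(b\hp c)$ contain arcs of the unit circle longer than $\pi$. So they meet.

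Otherwise, by the symmetries of (N3), we may assume that $|d|<1$.
\begin{itemize}
\item If $|c|<1$, then $|e|<1$. So $b=-a$ and $|a|=1$. Take $f=a$.
\item If $|c|=1$, then $e=c$ and $(a,b,c)\in N$. If $|a|=1$, take $f=a$. If $|a|<1$, then $b=-c$, and any $f\in a\hp d$ will do. \qed
\end{itemize}

\end{document}
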